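\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\D{\mathcal{D}}
\newcommand\tC{\widetilde{C}}
\newcommand\din{d_{\mathrm{in}}}
\newcommand\dout{d_{\mathrm{out}}}
\newcommand\bl[1]{\langle #1\rangle}

\begin{document}

\title{Checkerboard signs for odd Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that odd Khovanov homology is a link invariant. We
tensor the group assigned to each resolution with the top exterior power of
the group generated by its black regions. The saddle maps then commute or
anticommute according to their colors alone. This gives a closed formula for
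an edge assignment, with no analysis of three-dimensional cubes, and it makes
the signs in the Reidemeister moves local.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Ozsv\'ath, Rasmussen and Szab\'o~\cite{ORS} discovered a variant of
Khovanov's link homology~\cite{Kh} built from exterior algebras. Their saddle
maps commute only up to signs, and these signs depend on how the strands are
connected far from the saddles. Most of the work in their invariance proof
goes into controlling them. The purpose of this note is to give a proof in
which the signs are made local once and for all, by a computation with two
arcs.

We begin by recalling the construction and stating the theorem.

\subsection{Merges and splits}

Let $S$ be a closed one-manifold in the plane, and let $V(S)$ be the free
abelian group on its circles. An \emph{arc} on $S$ is an oriented embedded arc
$\gamma$ which meets $S$ exactly at its endpoints, transversally. Write
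$[\gamma]\in V(S)$ for the circle at its tail minus the circle at its head.
Surgery along $\gamma$ produces a one-manifold $S_\gamma$. This carries a
\emph{dual arc} $\gamma'$, obtained by giving $\gamma$ a counterclockwise
quarter turn, and surgery along $\gamma'$ recovers $S$.

If $[\gamma]\ne0$, the surgery is a \emph{merge} and
$V(S_\gamma)=V(S)/[\gamma]$. Otherwise it is a \emph{split} and
$V(S)=V(S_\gamma)/[\gamma']$. The map
\[
F_\gamma\colon\Lambda^*V(S)\longrightarrow\Lambda^*V(S_\gamma)
\]
is the projection for a merge. For a split it is the injection
$u\mapsto[\gamma']\wedge\tilde u$, where $\tilde u$ is any lift of $u$.

Suppose that disjoint arcs $\gamma$ and $\delta$ both run from a circle $a_1$
to a different circle $a_2$. On the two-sphere, they cut the annulus between
$a_1$ and $a_2$ into two disks, whose boundaries become the two new circles of
$S_{\gamma\delta}$. The disk to the left of $\gamma$ lies to the right of
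$\delta$. Allowing for reversal of an arc, we conclude that for $\kappa=\pm1$,
\begin{equation}
\label{eq:annulus}
[\gamma]=\kappa[\delta]\neq0\ \text{ in }V(S)
\quad\Longrightarrow\quad
[\gamma']=-\kappa[\delta']\neq0\ \text{ in }V(S_{\gamma\delta}).
\end{equation}

Following~\cite{LS}, we call two disjoint arcs $\gamma,\delta$ a
\emph{ladybug} if their endpoints alternate around a single circle. Then
$\gamma$ and $\delta'$ join the same two circles of $S_\delta$, so there is a
sign $\lambda$ with
\[
[\gamma]=\lambda[\delta']\quad\text{in }V(S_\delta).
\]
The dual of $\delta'$ is $\delta$ reversed, so \eqref{eq:annulus} gives
$[\gamma']=\lambda[\delta]$ in $V(S_\gamma)$. Thus $\lambda$ is symmetric in
the two arcs, and $F_\gamma F_\delta=F_\delta F_\gamma=0$. The ladybugs with
$\lambda=1$ and $\lambda=-1$ are the configurations $X$ and $Y$ of~\cite{ORS}.

Any other pair of disjoint arcs can be surgered in an order in which no merge
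follows a split. The corresponding composite does not kill $1$, so it is
nonzero. It agrees with the other composite up to sign, as we will see in the
proof of Lemma~\ref{lem:commute}. These are the configurations $A$ and $C$
of~\cite{ORS}.

\subsection{The cube and its signs}

Let $\D$ be a diagram of an oriented link, with crossings numbered
$1,\dots,n$, of which $n_+$ are positive and $n_-$ are negative. Each
$I\in\{0,1\}^n$ determines a resolution $\D(I)$. As in~\cite{Kh}, the oriented
smoothing of a positive crossing is its $0$-smoothing. At the $i$th crossing,
the $1$-smoothing arises from the $0$-smoothing by surgery along an arc
$\gamma_i$. We choose an orientation, or \emph{arrow}, for each $\gamma_i$. An
edge $e\colon I\to J$ of the cube which raises the $i$th coordinate then
carries the map $F_e=F_{\gamma_i}$.

\begin{definition}
An \emph{edge assignment} is a choice of signs $\epsilon(e)$ for which the maps
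$\epsilon(e)F_e$ anticommute around every square of the cube. It has
\emph{type $X$} if the product of the four signs around each ladybug square is
$\lambda$, and \emph{type $Y$} if this product is always $-\lambda$.
\end{definition}

\subsection{The invariance theorem}

Given an edge assignment, set
\[
C(\D)=\bigoplus_I\Lambda^*V(\D(I)),\qquad
\partial_\epsilon=\sum_e\epsilon(e)F_e.
\]
With $|I|=\sum_iI(i)$, the summand $\Lambda^rV(\D(I))$ is placed in the
bigrading
\[
M=|I|-n_-,\qquad Q=\operatorname{rank}V(\D(I))-2r+|I|+n_+-2n_-.
\]
The differential $\partial_\epsilon$ raises $M$ by one and preserves $Q$. We
will prove the following result, which combines Lemma~1.2 and Theorem~1.3
of~\cite{ORS}.

\begin{theorem}[Ozsv\'ath--Rasmussen--Szab\'o]
\label{thm:main}
Every diagram $\D$ of an oriented link $L$, with any choice of arrows, admits
edge assignments of both types. If $\epsilon$ is of either type, then the
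homology of $(C(\D),\partial_\epsilon)$ depends only on $L$, up to isomorphism
of bigraded abelian groups.
\end{theorem}

In~\cite{ORS}, an edge assignment is obtained as a primitive of a
two-cochain, which is shown to be closed by enumerating the configurations of
three oriented arcs. For the third Reidemeister move, one then extends a
prescribed assignment over the cube and compares obstruction cocycles on an
auxiliary cell complex. Putyra~\cite{Pu} places the obstruction argument in a
$2$-category of chronological cobordisms, and Sch\"utz~\cite{Sch} derives a
recursive choice of signs from the cocycle condition. Schelstraete and
Vaz~\cite{SV} obtain local signs from a super-$2$-category of
$\mathfrak{gl}_2$-foams. Their theory rests on a basis theorem for these
foams, which is proved separately by rewriting methods.

Our proof needs no configurations of three arcs, no obstruction cocycle, and
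no category defined by generators and relations. Their place is taken by
Lemma~\ref{lem:commute}, whose proof has two cases. Beyond elementary plane
topology, the only result we quote is Reidemeister's theorem.

The closest earlier work is~\cite{SV}. The idea that the parity of a saddle
should be determined by its local type, and not by whether it merges or
splits, appears there, together with the resulting Koszul rule. What we add is
a twist which realizes such parities directly on the groups of~\cite{ORS}.
Determinant lines were connected with the signs of the odd theory by
Scaduto~\cite{Sca}, through homology orientations of branched double covers.
Checkerboard graphs were used to describe it by Bloom~\cite{Bl} and by Dancso
and Licata~\cite{DL}. The cancellations we make in the Reidemeister moves are
the usual ones~\cite{Kh,BN,ORS}. Finally, the original comparison of types $X$
and $Y$ in \cite[Lemma~2.4]{ORS} is known to be flawed~\cite{Be,MW}. We use
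the known remedy of turning the link over; see~\cite{Pu,MW}.

In Section~\ref{sec:signs} we introduce the twist, write down an edge
assignment, and dispose of the choices attached to a fixed diagram. In
Section~\ref{sec:moves} we treat the Reidemeister moves and finish the proof
of Theorem~\ref{thm:main}.

\section{Construction and comparison of edge assignments}
\label{sec:signs}

Color the regions of the complement of $S$ black and white, so that the two
sides of each circle have different colors. Either of the two colorings is
allowed. It induces a coloring for each $S_\gamma$. An arc takes the color of
the region containing it, so $\gamma$ and $\gamma'$ have opposite colors. Put
\[
|\gamma|=1\ \text{ if $\gamma$ is white},\qquad
|\gamma|=0\ \text{ if $\gamma$ is black}.
\]
Let $B(S)$ be the free abelian group on the black regions, let $b(S)$ be its
rank, and let
\[
\Omega(S)=\Lambda^{b(S)}B(S)\cong\Z.
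\]

For a white arc $\gamma$, let $\bl\gamma\in B(S)$ be the black region adjoining
its tail minus the black region adjoining its head. Surgery attaches a black
band, so $B(S_\gamma)=B(S)/\bl\gamma$. By the Jordan curve theorem, different
boundary circles of a white region adjoin different black regions. Hence
$\bl\gamma\ne0$ exactly when $\gamma$ is a merge. Define an isomorphism
\[
\sigma_\gamma\colon\Omega(S_\gamma)\to\Omega(S),\qquad
\sigma_\gamma(\omega)=
\begin{cases}
\bl\gamma\wedge\tilde\omega&\text{if }\bl\gamma\neq0,\\
\omega&\text{if }\bl\gamma=0,
\end{cases}
\]
where $\tilde\omega$ is any lift of $\omega$. For an arc of either color,
define $\tau_\gamma\colon\Omega(S)\to\Omega(S_\gamma)$ to be
$\sigma_\gamma^{-1}$ if $\gamma$ is white, and $\sigma_{\gamma'}$ if $\gamma$
is black.

Let $s_\gamma$ be $1$ for a split and $0$ for a merge. Let $t_\gamma$ be $1$ if
the surgery changes the number of black regions, and $0$ otherwise. We have
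just seen that $t_\gamma=1-s_\gamma$ for a white arc. Applying this to the dual
arc gives $t_\gamma=s_\gamma$ for a black one. Therefore
\begin{equation}
\label{eq:parity}
s_\gamma+t_\gamma\equiv|\gamma|\pmod2.
\end{equation}
Each term on the left depends on all of $S$, but their sum is local. This
suggests taking the graded tensor product of $\tau_\gamma$ and $F_\gamma$, so
we set
\[
g_\gamma=(-1)^{s_\gamma b(S)}\tau_\gamma,\qquad
G_\gamma=g_\gamma\otimes F_\gamma\colon\
\Omega(S)\otimes\Lambda^*V(S)\to\Omega(S_\gamma)\otimes\Lambda^*V(S_\gamma).
\]
(The symbol $\otimes$ carries no further signs.) Reversing $\gamma$ multiplies
$F_\gamma$ by $(-1)^{s_\gamma}$ and $\tau_\gamma$ by $(-1)^{t_\gamma}$. Thus
the reversed arc $\bar\gamma$ satisfies
\begin{equation}
\label{eq:reverse}
G_{\bar\gamma}=(-1)^{|\gamma|}G_\gamma.
\end{equation}

\begin{lemma}
\label{lem:commute}
For any two disjoint arcs $\gamma,\delta$ on $S$,
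\[
G_\delta G_\gamma=(-1)^{|\gamma||\delta|}\,G_\gamma G_\delta.
\]
If they form a ladybug, then they have opposite colors and
$g_\delta g_\gamma=\lambda\,g_\gamma g_\delta$.
\end{lemma}

\begin{proof}
Consider the square with corners $S$, $S_\gamma$, $S_\delta$,
$S_{\gamma\delta}$. At each corner we see one of $\gamma,\gamma'$ and one of
$\delta,\delta'$. Both are white at exactly one corner $P$, and both are black
at the opposite corner $P'$. Let $x,y\in B(P)$ be the classes $\bl{\,\cdot\,}$
of the two white arcs. The maps $\tau$ are isomorphisms of infinite cyclic
groups, so
\[
\tau_\delta\tau_\gamma=\mu\,\tau_\gamma\tau_\delta,
\]
where $\mu=\pm1$ is their monodromy around the square. Wherever $S$ lies in the
square, we may compute $\mu$ by comparing the two composites of maps $\sigma$
from $\Omega(P')$ to $\Omega(P)$.

\smallskip
\emph{Case 1: each of $s_\gamma,s_\delta$ takes the same value on its two
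parallel edges.} By~\eqref{eq:parity}, so does each of $t_\gamma,t_\delta$.
The two composites $\Omega(P')\to\Omega(P)$ are left multiplication by
$x\wedge y$ and by $y\wedge x$, with any zero factors omitted. Hence
$\mu=(-1)^{t_\gamma t_\delta}$.

Similarly, all four groups $V$ are quotients of the free abelian group $W$ on
the components of $S\setminus(\gamma\cup\delta)$. On both of its edges,
$F_\gamma$ is induced by the same endomorphism of $\Lambda^*W$: the identity if
$s_\gamma=0$, and left multiplication by an element of $W$ if $s_\gamma=1$.
The same holds for $F_\delta$. Hence
$F_\delta F_\gamma=(-1)^{s_\gamma s_\delta}F_\gamma F_\delta$.

Finally, the factors $(-1)^{sb}$ along the two routes differ by
$(-1)^{s_\delta t_\gamma+s_\gamma t_\delta}$. The product of these three signs
is $(-1)^{(s_\gamma+t_\gamma)(s_\delta+t_\delta)}=(-1)^{|\gamma||\delta|}$.

\smallskip
\emph{Case 2: some merge is parallel to a split.} The number of circles changes
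by one along every edge, so it must alternate between two values around the
square. At a corner with the larger value, both arcs are merges, and surgery on
one makes the other a split. So they join the same two circles, and in
particular lie in the same region. The corners with the larger value are
therefore $P$ and $P'$. At the other two corners, both arcs are splits and
surgery on one makes the other a merge. This says exactly that they form a
ladybug, and their colors there are opposite.

Let $\kappa=1$ if the two arcs at $P$ start on the same circle, and $\kappa=-1$
otherwise. Then $x=\kappa y\ne0$. The two composites $\Omega(P')\to\Omega(P)$
are left multiplication by $x$ and by $y$, so $\mu=\kappa$. Each route from $S$
to $S_{\gamma\delta}$ contains one split. That split starts at a corner
adjacent to $P$, where $b=b(P)-1$. The factors $(-1)^{sb}$ along the two routes
thus agree, and
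\[
g_\delta g_\gamma=\kappa\,g_\gamma g_\delta.
\]

If $S$ is a ladybug corner, then $\kappa=\lambda$ by the definition of
$\lambda$, and both composites of the maps $G$ vanish. Otherwise,
$F_\delta F_\gamma$ and $F_\gamma F_\delta$ consist of the same projection
followed by multiplication by $[\delta']$ and by $[\gamma']$, respectively. If
$S=P'$, then $\gamma',\delta'$ are the arcs at $P$, so
$[\gamma']=\kappa[\delta']$ and the maps $G$ commute. If $S=P$, then
$[\gamma']=-\kappa[\delta']$ by~\eqref{eq:annulus}, and they anticommute.
\end{proof}

Now fix a checkerboard coloring of $\D$. It colors every resolution, and the
color of $\gamma_i$ does not depend on the resolution. Define the \emph{twisted
complex}
\[
\tC(\D)=\bigoplus_I\Omega(\D(I))\otimes\Lambda^*V(\D(I))
\]
by assigning to the edge $e\colon I\to J$ in direction $i$ the map
\begin{equation}
\label{eq:koszul}
(-1)^{\nu(e)}G_{\gamma_i},\qquad
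\nu(e)=\sum_{j<i}I(j)\bigl(1-|\gamma_i||\gamma_j|\bigr).
\end{equation}
The factors $\Omega$ are placed in bigrading $(0,0)$.

\begin{lemma}
\label{lem:exists}
Choose a generator $\omega_I$ of each $\Omega(\D(I))$, for instance by ordering
the black regions. Then the formula
\[
(-1)^{\nu(e)}g_{\gamma_i}(\omega_I)=\epsilon_0(e)\,\omega_J
\]
defines an edge assignment of type $Y$, and
$\tC(\D)\cong(C(\D),\partial_{\epsilon_0})$.
\end{lemma}

\begin{proof}
The identification $u\mapsto\omega_I\otimes u$ carries $\epsilon_0(e)F_e$ to
the map~\eqref{eq:koszul}. Around a square in directions $i$ and $j$, the signs
$(-1)^{\nu}$ have product $-(-1)^{|\gamma_i||\gamma_j|}$. By
Lemma~\ref{lem:commute}, the square anticommutes, and if it is a ladybug then
the product of $\epsilon_0$ around it is $-\lambda$.
\end{proof}

\begin{lemma}
\label{lem:unique}
Up to bigraded isomorphism, $(C(\D),\partial_\epsilon)$ is the same for all
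choices of arrows and all edge assignments $\epsilon$ of type $Y$.
\end{lemma}

\begin{proof}
For fixed arrows we argue as in \cite[Lemma~2.2]{ORS}. The product of
$\epsilon\epsilon_0$ around any square is $1$. For a ladybug this holds because
the types agree, and for any other square because the composites are nonzero.
So the product $\eta(I)$ of $\epsilon\epsilon_0$ along an increasing path from
$(0,\dots,0)$ to $I$ is independent of the path. Multiplying the summand at $I$
by $\eta(I)$ intertwines $\partial_\epsilon$ and $\partial_{\epsilon_0}$.

By~\eqref{eq:reverse}, reversing the $i$th arrow multiplies all the maps of
$\tC(\D)$ in direction $i$ by the constant $(-1)^{|\gamma_i|}$. This is undone
by multiplying the summand at $I$ by $(-1)^{|\gamma_i|I(i)}$.
\end{proof}

Write $H(\D)$ for the homology of this complex. By Lemma~\ref{lem:exists}, it
can be computed from $\tC(\D)$ using any arrows, any numbering of the
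crossings, and either coloring.

\begin{lemma}
\label{lem:flip}
Let $\D^*$ be the diagram obtained by rotating the link through $180^\circ$
about a line in the projection plane, with the arcs $\gamma_i$ carried along.
Then the type $X$ assignments of $\D$ correspond bijectively to the type $Y$
assignments of $\D^*$, and corresponding complexes are isomorphic.
\end{lemma}

\begin{proof}
The rotation reflects the projection and exchanges over- and under-strands.
Each of these operations exchanges the $0$- and $1$-smoothings, so $\D^*(I)$ is
the reflection of $\D(I)$. Since $n_\pm$ are unchanged, $C(\D^*)=C(\D)$ as
bigraded groups. Reflection reverses the sense of a quarter turn, and hence the
direction of each dual arc. It therefore preserves the merge maps, negates the
split maps, and negates $\lambda$.

Given $\epsilon$ on $\D$, let $\epsilon^*=\epsilon$ on merges and
$\epsilon^*=-\epsilon$ on splits. Then $\partial_{\epsilon^*}$ on $C(\D^*)$
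equals $\partial_\epsilon$ on $C(\D)$. A ladybug square has two splits, so
$\epsilon$ and $\epsilon^*$ have the same product around it. As $\lambda$ has
changed sign, the types are exchanged.
\end{proof}

\section{Reidemeister invariance}
\label{sec:moves}

We first record the sense in which the twisted complex is local. Let $\Delta$
be the disk in which a move takes place. Fix the diagram outside $\Delta$,
together with its coloring, arrows and numbering, and number the crossings
inside $\Delta$ last. For a crossingless tangle $T$ in $\Delta$, let $\tC(T)$
be the twisted complex of the diagram obtained by inserting $T$, without the
shifts by $n_\pm$. Call its differential $\dout$. If $T$ has no closed
components, then every circle and every region of a resolution meets the
exterior of $\Delta$. In that case $\tC(T)$ is canonically determined by the
way $T$ matches its endpoints.

An arc $\gamma$ on $T$ inside $\Delta$ gives a map
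$f_\gamma\colon\tC(T)\to\tC(T_\gamma)$, defined on the summand at $I$ by
\[
f_\gamma=(-1)^{\sum_jI(j)(1-|\gamma||\gamma_j|)}\,G_\gamma,
\]
where $j$ runs over the outside crossings. It anticommutes with $\dout$ by
Lemma~\ref{lem:commute}. If $T_v$ are the resolutions of the tangle
$\D\cap\Delta$, then \eqref{eq:koszul} says that, up to grading shifts,
\[
\tC(\D)=\Bigl(\bigoplus_v\tC(T_v),\ \dout+\din\Bigr),
\]
where the components of $\din$ are maps $\pm f_\gamma$. Each of these signs is
\emph{local}, meaning that it is determined by the tangle, coloring, arrows and
ordering inside $\Delta$. By~\eqref{eq:reverse}, reversing $\gamma$ also
changes $f_\gamma$ by a local sign.

\begin{lemma}
\label{lem:circle}
Let $T$ be a crossingless tangle without closed components, and let $O$ be a
circle in $\Delta\setminus T$. Write $\tC(T\sqcup O)=C^+\oplus C^-$, where
$C^-$ is spanned by the monomials containing $O$ and $C^+$ by the others.
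\begin{enumerate}
\item[(a)] $C^+$ and $C^-$ are isomorphic subcomplexes, up to a grading shift.
\item[(b)] If $\gamma$ runs from $O$ to $T$, then $f_\gamma$ restricts to a
bijection $m\colon C^+\to\tC(T)$ which is independent of $\gamma$.
\item[(c)] If surgery on $\gamma$ splits $O$ off from $T$, then the component
$\tC(T)\to C^-$ of $f_\gamma$ is a bijection.
\end{enumerate}
\end{lemma}

\begin{proof}
The outside surgeries do not touch $O$, and their maps commute with right
multiplication by $O$. This proves (a).

In (b), $F_\gamma$ is the identity on monomials without $O$. All the arcs in
question are merges of the same color, so it remains to consider
$\tau_\gamma$. If the inside of $O$ is white, then $\gamma$ is black and
$\tau_\gamma$ is the identity. If the inside is a black region $r$, then
$\bl\gamma=r-r_1$ for some other black region $r_1$. Let $\omega$ be the wedge
product of the black regions other than $r$. Then
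$\bl\gamma\wedge\omega=r\wedge\omega$, so $\tau_\gamma(r\wedge\omega)=\omega$
for every choice of $\gamma$.

In (c), $g_\gamma$ is an isomorphism and $F_\gamma(u)=\pm(O-a)\wedge u$ for a
circle $a\neq O$. The part of this containing $O$ is $\pm O\wedge u$.
\end{proof}

We will repeatedly use the fact that a complex $Z\oplus Z'$ is acyclic if $Z'$
is a subcomplex and the component $Z\to Z'$ of the differential is bijective.

\begin{prop}
\label{prop:RI}
The first Reidemeister move does not change $H(\D)$.
\end{prop}

\begin{proof}
Add a kink to a strand $T$. Its oriented smoothing is $T\sqcup O$, and its
other smoothing is $T$. For a positive kink, the complex is
$C^+\oplus C^-\to\tC(T)$. By Lemma~\ref{lem:circle}(b), the subcomplex
$C^+\oplus\tC(T)$ is acyclic, and the quotient is $C^-$. For a negative kink,
the complex is $\tC(T)\to C^+\oplus C^-$. By (c), the subcomplex $C^+$ has
acyclic quotient.

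By (a) and (b), both $C^+$ and $C^-$ have the homology of $\tC(T)$. For the
positive kink, $M$ is unchanged, and the contributions of $O$ and $n_+$ to $Q$
are $-1$ and $1$. For the negative kink, $|I|$ and $n_-$ each grow by one and
$O$ contributes $1$ to $Q$. In both cases the bigrading is preserved.
\end{proof}

\begin{prop}
\label{prop:RII}
The second Reidemeister move does not change $H(\D)$.
\end{prop}

\begin{proof}
Number the two new crossings so that $T_{01}$ is the tangle before the move.
Then $T_{00}$ and $T_{11}$ are both the other matching $K$ of the four
endpoints, and $T_{10}=K\sqcup O$. By Lemma~\ref{lem:circle}(c), the subcomplex
\[
\tC(T_{01})\oplus C^+\oplus\tC(T_{11})
\]
has acyclic quotient $\tC(T_{00})\oplus C^-$. By (b), it contains the acyclic
subcomplex $C^+\oplus\tC(T_{11})$, and dividing by this leaves $\tC(T_{01})$.
Each of $|I|$, $n_+$ and $n_-$ has grown by one, so the bigrading is preserved.
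\end{proof}

\begin{prop}
\label{prop:RIII}
The third Reidemeister move does not change $H(\D)$.
\end{prop}

\begin{proof}
Ignoring orientations, the move has two versions. In terms of braid generators
$\beta_1,\beta_2$, they are the relation
$\beta_1\beta_2\beta_1=\beta_2\beta_1\beta_2$ and the relation between the
inverse words. Either follows from the other together with second Reidemeister
moves. The resolution which closes the central triangle into a circle $O$ has
one $1$-smoothing in one version and two in the other. We treat the former
version, and number the crossings so that this resolution is $T_{100}$.

Label the endpoints $1,\dots,6$ in order around $\partial\Delta$, so that the
three crossings are adjacent to the pairs $12$, $34$ and $56$, respectively.
The resolutions are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l@{\qquad\qquad}c|l}
v&T_v&v&T_v\\ \hline
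100&K\sqcup O&010&U_1=\{14,23,56\}\\
000,\ 110,\ 101&K=\{12,34,56\}&001&U_2=\{25,34,61\}\\
011&K'=\{23,45,61\}&111&U_3=\{36,45,12\}
\end{array}
\]

Let $E\subset\tC(\D)$ be the subcomplex obtained by omitting $\tC(T_{000})$ and
$C^-$. The quotient by $E$ is acyclic, by Lemma~\ref{lem:circle}(c). By (b),
the restriction of $\din$ to $C^+$ is
\[
(\pm m,\pm m)\colon\ C^+\longrightarrow
\tC(T_{110})\oplus\tC(T_{101})=\tC(K)\oplus\tC(K),
\]
with local signs. So $C^+\oplus\din C^+$ is an acyclic subcomplex of $E$, and
dividing by it identifies the two copies of $\tC(K)$ by a local sign. It
follows that $H(\D)$ is the homology of the total complex of
\begin{equation}
\label{eq:five}
\tC(U_1)\oplus\tC(U_2)\longrightarrow\tC(K)\oplus\tC(K')
\longrightarrow\tC(U_3),
\end{equation}
whose three columns have $|v|=1,2,3$. Each of the six components
in~\eqref{eq:five} comes from a surgery between two matchings. These matchings
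determine the surgery arc up to isotopy and direction, since the regions of a
matching are disks. Fix the six arcs once and for all. Then each component is
the corresponding map $f_\gamma$ times a local sign.

The diagram $\D'$ on the other side of the move is obtained by giving the
tangle in $\Delta$ a half turn in the plane. This adds $3$ to each label modulo
$6$, so it fixes each $U_i$ and exchanges $K$ with $K'$. The move preserves
$n_\pm$. Hence $H(\D')$ is also computed by~\eqref{eq:five}, with the same
gradings and the same maps $f_\gamma$, but with a second set of six local
signs.

We claim that for $i=1,2$ the two sets of signs have the same product around
the square with corners $U_i,K,U_3,K'$. Since the signs are local, we may test
this with any diagram outside $\Delta$, colored to agree with the given
coloring along $\partial\Delta$. Take the crossingless one which joins the
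endpoints in the pairs $36,45,12$. Then $U_1$ and $U_2$ close up to one circle,
$K$ and $K'$ to two, and $U_3$ to three. All six maps are now splits, so the
composites around each square are nonzero. The equation $\din^2=0$ therefore
determines the product of the signs around each square, which proves the claim.

The two squares generate the cycles of the graph underlying~\eqref{eq:five}.
Consequently, one set of signs is carried to the other by multiplying the five
summands by suitable signs. This is the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assignments of type $Y$ exist by Lemma~\ref{lem:exists}, and hence assignments
of type $X$ exist by Lemma~\ref{lem:flip}. By Lemmas~\ref{lem:unique}
and~\ref{lem:flip}, the homology of $(C(\D),\partial_\epsilon)$ is $H(\D)$ when
$\epsilon$ has type $Y$, and $H(\D^*)$ when $\epsilon$ has type $X$.
Reidemeister's theorem~\cite{BZ} states that any two diagrams of an oriented
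link are related by planar isotopies and the three moves. So by
Propositions~\ref{prop:RI}--\ref{prop:RIII}, $H$ takes the same value on all
diagrams of $L$. Both $\D$ and $\D^*$ are such diagrams.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN}
D.~Bar-Natan, \emph{On Khovanov's categorification of the Jones polynomial},
Algebr. Geom. Topol. \textbf{2} (2002), 337--370.

\bibitem{Be}
S.~Beier, \emph{An integral lift, starting in odd Khovanov homology, of
Szab\'o's spectral sequence}, arXiv:1205.2256.

\bibitem{Bl}
J.~Bloom, \emph{Odd Khovanov homology is mutation invariant}, arXiv:0903.3746.

\bibitem{BZ}
G.~Burde and H.~Zieschang, \emph{Knots}, de Gruyter Studies in Mathematics 5,
de Gruyter, Berlin, 1985.

\bibitem{DL}
Z.~Dancso and A.~Licata, \emph{Odd Khovanov homology for hyperplane
arrangements}, arXiv:1205.2784.

\bibitem{Kh}
M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J.
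\textbf{101} (2000), 359--426.

\bibitem{LS}
R.~Lipshitz and S.~Sarkar, \emph{A Khovanov stable homotopy type}, J. Amer.
Math. Soc. \textbf{27} (2014), 983--1042.

\bibitem{MW}
J.~Migdail and S.~Wehrli, \emph{Functoriality of odd and generalized Khovanov
homology in $\mathbb{R}^3\times I$}, arXiv:2410.23455.

\bibitem{ORS}
P.~Ozsv\'ath, J.~Rasmussen and Z.~Szab\'o, \emph{Odd Khovanov homology},
Algebr. Geom. Topol. \textbf{13} (2013), 1465--1488; arXiv:0710.4300.

\bibitem{Pu}
K.~Putyra, \emph{A 2-category of chronological cobordisms and odd Khovanov
homology}, arXiv:1310.1895.

\bibitem{Sca}
C.~Scaduto, \emph{Instantons and odd Khovanov homology}, arXiv:1401.2093.

\bibitem{SV}
L.~Schelstraete and P.~Vaz, \emph{Odd Khovanov homology and higher
representation theory}, arXiv:2311.14394.

\bibitem{Sch}
D.~Sch\"utz, \emph{A scanning algorithm for odd Khovanov homology},
arXiv:2008.07410.

\end{thebibliography}

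\end{document}
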